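\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\I}{\mathds{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\eps}{\varepsilon}

\title{Quantum game theory without a mediator:\\
characterization and undecidability of two-player equilibria}
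\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the outcomes that two rational players can reach in an ordinary
bimatrix game by exchanging quantum messages beforehand, with no mediator and no
computational assumptions. If messages may be sent simultaneously, these are the
outcomes of equilibria in which the players share a pure state. If messages must
alternate, as in coin flipping, they are characterized by Jensen's inequality for
functions of two variables that are operator monotone in each variable. In both
models the attainable payoffs are uncomputable. It is $\mathrm{RE}$-complete to
distinguish games in which one quantum message yields an equilibrium with nearly
the largest possible payoffs from games in which no amount of communication
changes anything.
\end{abstract}

\section{Introduction}

Players who receive correlated advice can often do better than they do at any
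Nash equilibrium. Aumann's correlated equilibria \cite{Aumann} describe these
possibilities, but they presuppose a trusted mediator. A long-standing theme in
game theory asks how much of the mediator's work the players can do by talking to
one another. With enough players, secure multiparty computation can replace the
mediator, both classically \cite{Barany} and quantumly \cite{BCGHS}. Two players
have no honest majority to rely on. For them, classical talk yields only
lotteries over Nash equilibria \cite{AumannHart}, unless they are computationally
bounded \cite{DHR}.

Quantum game theory has had difficulty finding an advantage in games of complete
information. The early examples \cite{Meyer,EWL} were criticized for changing the
game being played \cite{vanEnkPike}. One can leave the game alone and have a
trusted party distribute an entangled state \cite{Zhang,Deckelbaum}, but every
equilibrium outcome obtained in this way is a correlated equilibrium, which a
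classical mediator could have supplied.

Bostanci and Watrous \cite{BW} proved that approximate Nash equilibria of general
interactive quantum games can be found in $\mathrm{PPAD}$. Among their closing
questions, they ask what happens when the shared state has to come from an
unmediated interaction in which either party may deviate. They point to coin
flipping as a sign that the answer will be complicated. This paper answers the
question for two players, whom we call Alice and Bob. The game is classical and is
left exactly as it is. Only the conversation that precedes it is quantum, and
there are two natural ways of timing that conversation.

\subsubsection*{Simultaneous messages}

In each round both players send a message, and neither message may depend on the
other. This is the usual convention for cheap talk in economics, and it is also
the timing of a round in \cite{BW}. It lets the players flip a fair coin. The
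question is what more it allows.

\subsubsection*{Alternating messages}

Only one player speaks at a time, as is usual in cryptography. Here even a coin
flip is delicate. Kitaev showed that one party can always bias the coin (see
\cite{ABDR}), whereas Mochon \cite{Mochon} showed that the bias can be made
arbitrarily small if the parties are known to want opposite results.

\subsection*{Our results and contributions}

We characterize the outcomes that can be approached by approximate equilibria in
both models. Simultaneous messages are worth exactly as much as a trusted source
of \emph{pure} states, and two rounds suffice (Theorem~\ref{thm:sim}). For
alternating messages there is one further condition, a family of inequalities on
the final state and measurements that makes no reference to a protocol
(Theorem~\ref{thm:alt}). The results of Kitaev and Mochon correspond to two
special cases of this condition.

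We then prove that these sets of outcomes are uncomputable in a strong sense
(Theorem~\ref{thm:re}). For payoffs in $[0,1]$, no algorithm can tell whether
quantum communication raises both players' equilibrium payoffs from nearly $0$ to
nearly $1$ or has no effect at all. By comparison, the best payoffs under a
mediator are found by linear programming, and the corresponding problem for
classical talk is in $\mathrm{NP}$ \cite{GilboaZemel}. The same construction gives
an explicit $37\times37$ game in which classical talk is useless, while a single
two-qubit message gives both players nearly the maximum payoff.

Equilibria with a shared pure state were introduced by Deckelbaum
\cite{Deckelbaum}, who showed that they do not realize every correlated
equilibrium. Kerenidis and Zhang \cite{KZ} used weak coin flipping to match the
payoffs of any correlated equilibrium, but in an enlarged game with a final stage
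at which the players may reject the result. These are the closest earlier works
that we know of.

Our proofs borrow several ideas. Purifying the honest players is the method of
Mayers and of Lo and Chau \cite{Mayers,LoChau}. The proof of Theorem~\ref{thm:alt}
adapts Kitaev's point games, including their relation to operator monotone
functions and the use of a catalyst, as developed in \cite{Mochon,ACGKM}. In place
of Mochon's explicit point games we use a short contour integral
(Lemma~\ref{lem:concave}). This proof of his theorem appears to be new, although
Miller \cite{Miller} has used complex analysis on point games to prove lower
bounds. Theorem~\ref{thm:re} rests on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}.
Side bets that make players choose their own questions uniformly are a known
classical device \cite{BKW,DFS}. What we add is that, when the shared state is
pure, such bets force the answers to come from a quantum strategy.

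\section{Technical preliminaries}

This section collects the known results that we use. All Hilbert spaces are finite
dimensional, and measurements are POVMs. Distances are trace distances for states
and total variation distances for distributions.

\subsection{Extensions of states}

The following are standard consequences of Uhlmann's theorem and the Fuchs--van de
Graaf inequalities \cite{Watrous}.

\begin{fact}\label{fact:ext}
\emph{(a)} Let $\psi\in\A\otimes\B$ be a unit vector with reduced state $\rho$ on
$\B$. Every extension of $\rho$ is obtained from $\psi$ by applying a channel to
$\A$. In particular, if $\rho=\sum_a\tau_a$ with $\tau_a\ge0$, then some
measurement $\{M_a\}$ on $\A$ satisfies
$\tr_\A((M_a\otimes\I)\psi\psi^*)=\tau_a$ for all $a$.

\emph{(b)} If states $\sigma$ and $\tau$ are at distance at most $\delta$, then
every extension of $\sigma$ is within $\sqrt{2\delta}$ of some extension of
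$\tau$.
\end{fact}

\subsection{Operator monotone functions}

A real function $f$ on an interval is \emph{operator monotone} if $X\ge X'$
implies $f(X)\ge f(X')$ for all Hermitian matrices with spectra in that interval.
An operator monotone function on $(0,\infty)$ is concave. By L\"owner's theorem,
it continues holomorphically to the upper half-plane, where its imaginary part is
nonnegative \cite[Chapter V]{Bhatia}.

We write $\F$ for the set of functions $F:[0,\infty)^2\to\mathbb{R}$ that are
operator monotone in each variable when the other is fixed. Examples are $x$, $y$,
and $xy$. Such a function is monotone and separately continuous on the open
quadrant, and is therefore continuous there.

\subsection{Nonlocal games}

In a nonlocal game, two cooperating players receive questions $x,y$ and return
answers $a,b$. They win if a predicate $V(x,y,a,b)\in\{0,1\}$ equals $1$. A quantum
strategy consists of a shared pure state and a local measurement for each
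question. The supremum of the winning probability is denoted $\omega^*(V)$, and
its restriction to product states is the classical value $\omega(V)$. The game is
\emph{free} if the questions are independent and uniform on $[n]=\{1,\ldots,n\}$.
The magic square game is free, with three questions and four answers per player.
It has classical value $8/9$ and a perfect strategy using two qubits per player
\cite{BBT}.

\begin{theorem}[Ji, Natarajan, Vidick, Wright, and Yuen \cite{JNVWY}]
\label{thm:mip}
There is a computable map from Turing machines to nonlocal games such that the
game has a quantum strategy winning with probability $1$ if the machine halts, and
has $\omega^*\le1/2$ otherwise.
\end{theorem}

\section{Definitions of games with unmediated communication}

A \emph{bimatrix game} $G$ consists of finite action sets and payoff functions
$u_A(i,j)$ and $u_B(i,j)$. An \emph{outcome} is a probability distribution on
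action pairs $(i,j)$.

A \emph{schedule} specifies a finite number of rounds and the dimension of each
player's message in each round. The players start with empty memories. In each
round, each player applies a channel to their memory, producing a new memory and a
message. The two messages are then delivered and become part of the recipients'
memories. After the last round, each player measures their memory to obtain an
action. A schedule is \emph{alternating} if at most one message in each round has
dimension greater than one. A pair of strategies is an \emph{$\eps$-equilibrium}
if neither player can gain more than $\eps$ by switching to another strategy for
the same schedule, with a memory of any size. It is \emph{exact} if $\eps=0$.

A \emph{profile} $(\psi,M,N)$ consists of a unit vector $\psi\in\A\otimes\B$ and
measurements $\{M_i\}$ on $\A$ and $\{N_j\}$ on $\B$. Its outcome gives
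probability $\psi^*(M_i\otimes N_j)\psi$ to $(i,j)$. It is an $\eps$-equilibrium
if neither player can gain more than $\eps$ by changing their measurement.

Let $\Sim(G)$ be the set of outcomes $\pi$ such that, for every $\eps>0$, some
schedule has an $\eps$-equilibrium whose outcome is within $\eps$ of $\pi$. Define
$\Alt(G)$ in the same way using alternating schedules, and $\Pure(G)$ using
profiles.

\begin{theorem}\label{thm:sim}
$\Sim(G)=\Pure(G)$ for every bimatrix game $G$. Schedules with two rounds suffice.
\end{theorem}

The characterization of $\Alt(G)$ needs one more definition. Add constants to the
payoffs so that each player's minimax value is $0$. Thus Bob has a \emph{punishing}
mixed action against which Alice's expected payoff is at most $0$, while against
every mixed action she can get at least $0$, and likewise with the roles exchanged.
A profile is \emph{certified} by Hermitian operators $X$ on $\B$ and $Y$ on $\A$ if
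\begin{equation}\label{eq:cert}
 X\ge\sum_j u_A(i,j)N_j\quad\text{for all } i,
 \qquad
 Y\ge\sum_i u_B(i,j)M_i\quad\text{for all } j.
\end{equation}
If Bob measures a register in the state $\sigma$, then Alice's expected payoff is
at most $\ip{X}{\sigma}$, however she is entangled with it. Evaluating
\eqref{eq:cert} on unit vectors shows that $X,Y\ge0$. Let $Q_x$ and $P_y$ be the
spectral projections of $X$ and $Y$. The \emph{value distribution} of the
certified profile is $p(x,y)=\norm{(P_y\otimes Q_x)\psi}^2$.

\begin{theorem}\label{thm:alt}
An outcome $\pi$ with expected payoffs $(w_A,w_B)$ belongs to $\Alt(G)$ if and only
if, for every $\eps>0$, there is a certified profile whose outcome is within
$\eps$ of $\pi$ and whose value distribution $p$ satisfies
\begin{equation}\label{eq:jensen}
 \E_p\,F(x,y)\le F(w_A+\eps,\,w_B+\eps)\qquad\text{for all }F\in\F.
\end{equation}
\end{theorem}

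Our last theorem shows that neither characterization can be turned into an
algorithm.

\begin{theorem}\label{thm:re}
Fix a rational $\theta\in(0,1)$. From a Turing machine one can compute a rational
$\eps>0$ and a bimatrix game with rational payoffs in $[0,1]$, with a distinguished
action $\bot$ for each player, such that the following hold.
\begin{enumerate}
\item The only Nash equilibrium is $(\bot,\bot)$, and it pays each player at most
$\theta$.
\item If the machine halts, then a schedule consisting of a single message has an
exact equilibrium that pays each player at least $1-\theta$.
\item If the machine does not halt, then for every schedule, every exact
equilibrium has outcome $(\bot,\bot)$ and every $\eps$-equilibrium pays each player
at most $2\theta$.
\end{enumerate}
\end{theorem}

For a fixed schedule, the strategies form semialgebraic sets on which the payoffs
are bilinear \cite{GW}. The existence of an exact equilibrium with payoffs above a
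given threshold is then decidable, by Tarski's theorem. Over all schedules this
problem is therefore in $\mathrm{RE}$, and Theorem~\ref{thm:re} shows that it is
$\mathrm{RE}$-complete. In particular, no computable function of the game bounds
the number of qubits that the players may need to exchange.

\section{Simultaneous messages}

This section proves Theorem~\ref{thm:sim}. One inclusion follows by purification.
For the other, we prepare a pure state in such a way that neither player can
affect the other's reduced state.

\begin{lemma}\label{lem:purify}
The outcome of an $\eps$-equilibrium of any schedule is the outcome of an
$\eps$-equilibrium profile.
\end{lemma}

\begin{proof}
Replace each channel in both strategies by an isometric dilation, with the player
keeping the environment. This changes neither the outcome nor the payoff of any
deviation by the opponent. After the last round the two memories are in a pure
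state $\psi$, on which the players perform measurements $M$ and $N$. Following the
dilated strategy and then changing the final measurement is a permitted deviation.
Hence $(\psi,M,N)$ is an $\eps$-equilibrium.
\end{proof}

\subsection{An entangled coin}

Let $n$ be odd, and consider the following one-round procedure. Alice prepares
$n^{-1/2}\sum_{r\in\mathbb{Z}_n}\ket{r}\ket{r}$, Bob prepares
$n^{-1/2}\sum_{s\in\mathbb{Z}_n}\ket{s}\ket{s}$, and each sends one half to the
other. Each applies the permutation $\ket{r,s}\mapsto\ket{r+s,r-s}$ and discards
the second register. We call the first register the player's \emph{coin}.

If both are honest, their coins are in the state $n^{-1/2}\sum_c\ket{c}\ket{c}$.
If Alice is honest, then her coin is completely mixed and in tensor product with
her other registers, whatever Bob does. Indeed, Bob sends his messages before
receiving hers, so her registers are in a state
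\[
 \frac1n\sum_r\ket{r}\bra{r}\otimes\sum_{s,s'}\ket{s}\bra{s'}\otimes\xi_{s,s'}.
\]
Discarding $r-s$ removes the terms with $s\ne s'$ and leaves
$\I/n\otimes\sum_s\xi_{s,s}$. The same reasoning applies to an honest Bob.

\subsection{Preparing a pure state}

\begin{lemma}\label{lem:prepare}
Let $\psi=\sum_{l=1}^d\sqrt{k_l/k}\,\ket{l}\ket{l}$, where the $k_l$ are positive
integers whose sum $k$ is odd. There is a two-round protocol that outputs $\psi$
when both players are honest, and in which an honest player's output has the state
$\rho=\sum_l(k_l/k)\ket{l}\bra{l}$ whatever the other player does.
\end{lemma}

\begin{proof}
In the first round the players make a coin of dimension $k$. Each relabels its
values as pairs $(l,t)$ with $t\in[k_l]$ and stores $l$ and $t$ in separate
registers. The honest state is $\sum_l\sqrt{k_l/k}\,\ket{l}\ket{l}\otimes\phi_l$,
where $\phi_l$ is a unit vector of the two $t$-registers.

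In the second round Bob sends his $t$-register to Alice, and at the same time they
make a coin $c$ of odd dimension $n\ge d$. Controlled on her $l$, Alice applies a
unitary to the two $t$-registers that takes $\phi_l$ to a fixed vector, and she
discards them. Then Alice applies the phase $e^{2\pi icl/n}$ and Bob applies the
phase $e^{-2\pi icl/n}$. They discard the coin and output their $l$-registers. In
an honest run the phases cancel and the output is $\psi$.

Now suppose that just one player is honest. After the first round, that player's
$l$-register has the same diagonal as $\rho$. Every later operation on this
register is controlled on $l$, and so preserves the diagonal. The second coin is
uniform and independent of the player's other registers, so the phase removes all
off-diagonal entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Lemma~\ref{lem:purify} gives $\Sim(G)\subseteq\Pure(G)$. Conversely, let
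$(\psi,M,N)$ be an $\eps$-equilibrium. An arbitrarily small change in the Schmidt
coefficients puts $\psi$ in the form of Lemma~\ref{lem:prepare}, at the cost of
arbitrarily small changes in the outcome and in $\eps$. Let the players prepare
$\psi$ by that lemma and then measure. If Alice deviates, Bob's output still has
the state $\rho$. By Fact~\ref{fact:ext}(a), the joint state of her memory and his
output can be obtained from $\psi$ by a channel on her side. Her payoff can thus be
obtained in the profile by a change of measurement, and she gains at most $\eps$.
The same holds for Bob.
\end{proof}

Nothing in this proof depends on how the players use their registers afterwards.
The theorem therefore also holds when $G$ is a two-player interactive quantum game
in the sense of \cite{BW}, with the shared state serving as the players' initial
memory.

\section{Alternating messages}

This section proves Theorem~\ref{thm:alt}. We first obtain \eqref{eq:jensen} from
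semidefinite programming duality. For the converse, a separation argument turns
\eqref{eq:jensen} into a finite sequence of moves on distributions, and each move
is then carried out by two messages. The last subsection gives explicit
consequences.

\subsection{Necessity of the inequalities}

Let $\pi\in\Alt(G)$ and $\eps>0$. Choose strategies for an alternating schedule
whose outcome is within $\eps$ of $\pi$, and against which the players' best
deviations pay strictly less than $w_A+\eps$ and $w_B+\eps$. Dilate them as in
Lemma~\ref{lem:purify}, obtaining a final profile $(\psi,M,N)$. After inserting
trivial messages, the players take turns. On Bob's $t$-th turn he applies an
isometry $V_t:\M_t\otimes\B_{t-1}\to\M_t'\otimes\B_t$, where $\M_t$ and $\M_t'$ are
the incoming and outgoing messages, $\B_0=\mathbb{C}$, and $t=1,\ldots,r$.

Write $C_i=\sum_j u_A(i,j)N_j$. Alice's best payoff is the maximum of
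$\sum_i\ip{C_i}{\tau_i}$ over operators $\rho_t,\tau_i\ge0$ satisfying
\[
 \tr\rho_1=1,\qquad
 \tr_{\M_{t+1}}\rho_{t+1}=\tr_{\M_t'}V_t\rho_tV_t^*\quad(t<r),\qquad
 \sum_i\tau_i=\tr_{\M_r'}V_r\rho_rV_r^*.
\]
Every strategy gives such operators. Conversely, Alice can hold a purification of
Bob's memory throughout, so Fact~\ref{fact:ext}(a) lets her realize every feasible
point. The dual program minimizes the number $X_0$ over Hermitian operators $X_t$
on $\B_t$ subject to
\begin{equation}\label{eq:dual}
 \I\otimes X_{t-1}\ge V_t^*(\I\otimes X_t)V_t\quad\text{for all }t,
 \qquad X_r\ge C_i\quad\text{for all }i.
\end{equation}
The dual is strictly feasible, so there is no duality gap. We may thus choose a
solution in which all inequalities are strict and $X_0\le w_A+\eps$. Since
$X_r\ge0$, every $X_t$ is positive semidefinite. Choose operators $Y_t$ on Alice's
memory in the same way. The last operators in the two sequences certify
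$(\psi,M,N)$.

Fix $F\in\F$. At any time between turns of the honest run, consider the expected
value of $F(x,y)$, where $x$ and $y$ result from measuring the current $X_t$ on
Bob's memory and the current $Y_{t'}$ on Alice's. This starts at $F(X_0,Y_0)$ and
ends at $\E_pF$, so it suffices to show that no turn increases it.

Consider Bob's $t$-th turn. As \eqref{eq:dual} is strict, a Schur complement shows
that
\[
 \I\otimes X_t\le V_t(\I\otimes X_{t-1})V_t^*+\lambda(\I-V_tV_t^*)
\]
for large $\lambda$. For every operator monotone $f$ on $[0,\infty)$, it follows
that $V_t^*f(\I\otimes X_t)V_t\le f(\I\otimes X_{t-1})$. Bob's turn does not touch
Alice's memory, so we may apply this with $f=F(\cdot,y)$ on each eigenspace of
$Y_{t'}$ and sum over the eigenvalues $y$. Alice's turns are symmetric. This proves
\eqref{eq:jensen}.

\subsection{From the inequalities to a sequence of moves}

In this subsection a \emph{measure} is nonnegative and finitely supported. Its
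total mass is $|q|$, the unit mass at a point $z$ is $[z]$, and $o=(0,0)$.

For measures $q,q'$ on $[0,\infty)$, write $q\rightsquigarrow q'$ if there are
matrices $X\ge X'\ge0$ and a vector $\xi$ such that $q$ and $q'$ are the spectral
measures of $X$ and $X'$ in $\xi$. This relation is reflexive, is preserved by
scaling, and is preserved by sums, as one sees by taking direct sums of matrices.
For measures on $[0,\infty)^2$, the passage from $q$ to $q'$ is a \emph{horizontal
move} if $q(\cdot,y)\rightsquigarrow q'(\cdot,y)$ for every $y$. \emph{Vertical
moves} are defined similarly. Write $q\Rightarrow q'$ if a finite sequence of moves
leads from $q$ to $q'$. A move remains a move if the same measure is added to both
sides.

\begin{lemma}\label{lem:supply}
Let $z=(a,b)$ with $a,b>0$, and let $c$ be a measure. Then $c\Rightarrow|c|[o]$,
and $s[z]\Rightarrow c+(s-|c|)[o]$ for some $s\ge|c|$.
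\end{lemma}

\begin{proof}
The first claim follows from $[x]\rightsquigarrow[0]$. Next, $[x]\rightsquigarrow q$
holds for every probability measure $q$ whose mean is less than $x$. To see this,
let $X'$ have spectral measure $q$ in a unit vector $\xi$, and take
$X=x\xi\xi^*+\lambda(\I-\xi\xi^*)$ for large $\lambda$.

By additivity it suffices to prove the second claim for $c=[(x,y)]$. Choose $m\ge1$
with $mb>y$, and then $s\ge m$ with $sa>mx$. A horizontal move takes $s[z]$ to
$m[(x,b)]+(s-m)[(0,b)]$. A vertical move takes $m[(x,b)]$ to
$[(x,y)]+(m-1)[(x,0)]$. Finally, move the unwanted mass to $o$.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $z=(a,b)$ with $a,b>0$, and let $p$ be a probability measure such that
$\E_pF\le F(z)$ for all $F\in\F$. Then $[z]\Rightarrow(1-\eta)p+\eta[o]$ for
arbitrarily small $\eta>0$.
\end{lemma}

\begin{proof}
Consider the real vector space of finitely supported signed measures of total mass
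zero. Let $\K$ be the convex cone of elements $(h'-h)+(v'-v)$, where $h$ to $h'$ is
a horizontal move and $v$ to $v'$ is a vertical move. A linear functional on this
space is integration against a function $F$ on $[0,\infty)^2$. By the definition of
a move, the functional is nonpositive on $\K$ if and only if $F\in\F$.

Put $e=[o]-[z]\in\K$, and define
\[
 \ell(m)=\inf\{s\in\mathbb{R}: m+se\in\K\}.
\]
Applying Lemma~\ref{lem:supply} to the positive and negative parts of $m$ shows
that this set is nonempty. Integrating the function $x+y$ shows that it is bounded
below. Thus $\ell$ is finite and sublinear, and $\ell\le0$ on $\K$. By the
Hahn--Banach theorem, some linear functional $F\le\ell$ agrees with $\ell$ at
$p-[z]$. This $F$ belongs to $\F$, so $\ell(p-[z])=\E_pF-F(z)\le0$. For every $s>0$
we can therefore write
\[
 p+s[o]-(1+s)[z]=(h'-h)+(v'-v).
\]

Let $c=h+v$. Performing the horizontal move and then the vertical move gives
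\[
 (1+s)[z]+c\;\Rightarrow\;(1+s)[z]+h'+v'\;=\;p+s[o]+c.
\]
The measure $c$ is returned intact, so it can be reused any number $n$ of times. By
Lemma~\ref{lem:supply}, it can be created from $s'[z]$ for some $s'$ independent of
$n$, and moved to $o$ at the end. Hence
\[
 \bigl(n(1+s)+s'\bigr)[z]\;\Rightarrow\;np+(ns+s')[o].
\]
Normalize, choosing $s$ small and then $n$ large.
\end{proof}

\subsection{From a sequence of moves to a protocol}

\begin{lemma}\label{lem:protocol}
Let $p$ be the value distribution of a certified profile, and suppose that
$[(a,b)]\Rightarrow p$. Then some alternating schedule has strategies that produce
the outcome of the profile, and against which a deviating Alice gets at most $a$
and a deviating Bob gets at most $b$.
\end{lemma}

\begin{proof}
Let $S$ be the finite set of coordinates occurring in the sequence of measures, and
let $D=\sum_{s\in S}s\ket{s}\bra{s}$. Each player holds a register with space
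$\mathbb{C}^S$. We represent a measure $q$ by the state
$\sum_{x,y}\sqrt{q(x,y)}\ket{y}\ket{x}$, in which Alice holds $y$ and Bob holds
$x$. The state representing $[(a,b)]$ is a product state, and is prepared locally.

Each operation below is a contraction $T$, which the player implements by the
instrument with Kraus operators $T$ and $(\I-T^*T)^{1/2}$. On the second result the
player \emph{aborts}, sends dummy messages from then on, and plays the punishing
action. In an honest run every operation will preserve the norm of the state, so
nobody aborts.

Suppose that $q\rightsquigarrow q'$ is witnessed by $X\ge X'\ge0$ and $\xi$. For
$x$ in the support of $q$, let $\xi_x$ be the normalized projection of $\xi$ onto
the $x$-eigenspace of $X$, and put $J=\sum_x\xi_x\bra{x}$. Define $J'$ from $X'$ in
the same way. The contraction $T=J'^*J$ maps the vector $\sqrt q$ to $\sqrt{q'}$,
and
\begin{equation}\label{eq:contraction}
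 T^*DT=J^*(J'DJ'^*)J\le J^*X'J\le J^*XJ\le D.
\end{equation}
A horizontal move gives one such contraction $T_y$ for each $y\in S$. To perform
the move, Alice copies $y$ coherently into a message and sends it. Bob applies
$\sum_y\ket{y}\bra{y}\otimes T_y$ to the message and his register, and returns the
message. Alice erases it by applying $\sum_y\ket{y}\bra{y}\otimes\bra{y}$. Vertical
moves are performed with the roles exchanged.

The players eventually hold the state representing $p$. Let $(\psi,M,N)$ be the
profile, certified by $X$ and $Y$, and put
$\psi_{x,y}=(P_y\otimes Q_x)\psi/\sqrt{p(x,y)}$ on the support of $p$. These
vectors are orthonormal. Bob sends a coherent copy of $x$. Alice applies
$\sum_{x,y}\psi_{x,y}\bra{y}\bra{x}$ to her register and the message, keeps $\A$,
and sends $\B$. Bob applies $\sum_xQ_x\otimes\bra{x}$ to the message and his
register. The players now share $\psi$, and they measure it with $M$ and $N$.

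Suppose that Bob is honest, and consider the expectation of $D$ on his register,
counted as zero if he has aborted. It starts at $a$. By \eqref{eq:contraction}, no
move increases it, whatever messages he receives. His copying and erasing
operations do not increase it either. His last operation $T$ satisfies
$T^*XT\le\I\otimes D$. His final unnormalized state $\sigma$ on the branch with no
abort therefore has $\ip{X}{\sigma}\le a$. Alice's payoff from this branch is at
most $\ip{X}{\sigma}$ by \eqref{eq:cert}, and her payoff from the other branches is
at most $0$. The argument for an honest Alice is the same, since her last operation
satisfies $T^*(Y\otimes\I)T\le D\otimes\I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
It remains to prove sufficiency. Take a certified profile satisfying the stated
conditions for a given $\eps$. The functions $F=x$ and $F=y$ show that
$z=(w_A+2\eps,w_B+2\eps)$ has positive coordinates. By monotonicity,
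Lemma~\ref{lem:moves} applies at $z$, and gives
$[z]\Rightarrow(1-\eta)p+\eta[o]$ for some $\eta\le\eps$.

Add one dimension $\ket{\ast}$ to each of $\A$ and $\B$, on which the players use
their punishing actions and $X$ and $Y$ vanish. Replace $\psi$ by
$\sqrt{1-\eta}\,\psi+\sqrt\eta\,\ket{\ast}\ket{\ast}$. The new profile is certified,
has value distribution $(1-\eta)p+\eta[o]$, and has an outcome within $2\eps$ of
$\pi$. Lemma~\ref{lem:protocol} now gives an $O(\eps)$-equilibrium with that
outcome, where the constant depends only on $G$.
\end{proof}

\subsection{Explicit consequences}

The function $F=xy$ recovers Kitaev's bound. Suppose that both players choose from
$\{0,1\}$, and that both are paid $1$ if both choose $1$ and $0$ otherwise. Then
$X\ge N_1$ and $Y\ge M_1$, so $\E_p\,xy\ge\psi^*(M_1\otimes N_1)\psi$. An outcome in
$\Alt(G)$ with payoff $w$ must therefore satisfy $w\le w^2$, so that $w\in\{0,1\}$.
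On the other hand, $\Sim(G)$ contains every lottery between $(0,0)$ and $(1,1)$.

When the players' preferences conflict, there is no obstruction of this kind.

\begin{lemma}\label{lem:concave}
Every $F\in\F$ is concave along each line of negative slope in the open quadrant.
\end{lemma}

\begin{proof}
Concavity is preserved by pointwise limits. Replacing $F(x,y)$ by
$F\bigl(\frac{x}{1+\delta x},\frac{y}{1+\delta y}\bigr)$, which is again in $\F$, we
may thus assume that $F$ is bounded. Let $\kappa$ be a centered Gaussian density,
and define
\[
 H(u,v)=\iint F(e^s,e^t)\,\kappa(u-s)\,\kappa(v-t)\,ds\,dt.
\]
This function is entire, is real for real arguments, and is bounded on the set
$|\Ima u|,|\Ima v|\le\pi$. As the variance of $\kappa$ tends to zero,
$H(\log x,\log y)$ tends to $F(x,y)$. It therefore suffices to show that
\[
 g(t)=H\bigl(\log\alpha+\log t,\ \log\beta+\log(1-t)\bigr)
\]
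is concave on $(0,1)$ for all $\alpha,\beta>0$.

For real $v$, the function $x\mapsto H(\log x,v)$ is an average of operator
monotone functions. By L\"owner's theorem and continuity, $\Ima H(u,v)\ge0$ when
$\Ima u=\pi$ and $v$ is real. The same argument in the other variable, followed by
complex conjugation, gives $\Ima H(u,v)\le0$ when $u$ is real and $\Ima v=-\pi$.

With principal logarithms, $g$ is bounded and holomorphic on the plane slit along
$(-\infty,0]$ and $[1,\infty)$, and $g(\bar t)=\overline{g(t)}$. It has continuous
boundary values on both sides of the open slits. The signs just found give
$\Ima g(s+i0)\ge0$ for $s<0$ and $\Ima g(s+i0)\le0$ for $s>1$. Expanding the contour
in Cauchy's formula to the slits, we find for $t\in(0,1)$ that
\[
 g''(t)=\frac2\pi\int_{\mathbb{R}\setminus[0,1]}
 \frac{\Ima g(s+i0)}{(s-t)^3}\,ds\le0. \qedhere
\]
\end{proof}

\begin{cor}
Let $\pi,\pi'\in\Alt(G)$ have payoffs $w,w'$ with $(w_A-w_A')(w_B-w_B')\le0$. Then
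every convex combination of $\pi$ and $\pi'$ belongs to $\Alt(G)$.
\end{cor}

\begin{proof}
Take the certified profiles given by Theorem~\ref{thm:alt}, and form their direct
sum with amplitudes $\sqrt\lambda$ and $\sqrt{1-\lambda}$. Its value distribution is
$\lambda p+(1-\lambda)p'$. The points $w+(\eps,\eps)$ and $w'+(\eps,\eps)$ lie in
the open quadrant, on a line that is horizontal, vertical, or of negative slope.
Each $F\in\F$ is concave on that line, so \eqref{eq:jensen} holds for the direct
sum.
\end{proof}

Lemma~\ref{lem:concave} also verifies the hypothesis of Lemma~\ref{lem:moves} for
$p=\frac12[(1,0)]+\frac12[(0,1)]$ and $z=(\frac12+\eps,\frac12+\eps)$. The
construction in Lemma~\ref{lem:protocol} then yields weak coin flipping with bias
$\eps$, in which honest players fail to obtain a coin with arbitrarily small
probability. This is Mochon's theorem, up to that failure probability.

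\section{Undecidability}

This section proves Theorem~\ref{thm:re}. We let the players of a nonlocal game
choose their own questions and bet on each other's. In equilibrium, neither can
know much about the other's question. The first subsection shows that, for a pure
state, this forces the answers to come from a quantum strategy. The second
constructs the game. From now on $x$ and $y$ denote questions.

\subsection{Questions that cannot be guessed}

\begin{lemma}\label{lem:round}
Let $\phi\in\A\otimes\B$ be a unit vector, and let $\{M_{x,a}\}$ and $\{N_{y,b}\}$
be measurements on $\A$ and $\B$, with $x,y\in[n]$. Suppose that no measurement on
$\B$ guesses the result $x$ with probability more than $1/n+\alpha$, and that no
measurement on $\A$ guesses $y$ with probability more than $1/n+\alpha$. Then the
distribution of $(x,y,a,b)$ is within $\sqrt{8n\alpha}$ of one produced by uniform
independent questions and a quantum strategy using the state $\phi$.
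\end{lemma}

\begin{proof}
Put $\sigma_{x,a}=\tr_\A((M_{x,a}\otimes\I)\phi\phi^*)$,
$\sigma_x=\sum_a\sigma_{x,a}$, and $\rho=\sum_x\sigma_x$. Fix $x$, and let $\Pi$
project onto the positive eigenspaces of $\Delta_x=\sigma_x-\rho/n$. A player who
guesses $x$ on the result $\Pi$, and guesses uniformly otherwise, succeeds with
probability $1/n+\tr(\Pi\Delta_x)$. The positive part of $\Delta_x$ therefore has
trace at most $\alpha$. It follows that the states
$\sum_x\ket{x}\bra{x}\otimes\sigma_x$ and $\I/n\otimes\rho$ are at distance at most
$n\alpha$.

By Fact~\ref{fact:ext}(b), the state $\sum_{x,a}\ket{x,a}\bra{x,a}\otimes\sigma_{x,a}$
is within $\sqrt{2n\alpha}$ of an extension of $\I/n\otimes\rho$. Dephasing $x$ and
$a$ does not increase the distance, so we may take this extension to be
$\sum_{x,a}\ket{x,a}\bra{x,a}\otimes\tau_{x,a}$, with $\sum_a\tau_{x,a}=\rho/n$ for
every $x$. By Fact~\ref{fact:ext}(a), there is for each $x$ a measurement
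$\{M^x_a\}_a$ on $\A$ that leaves $\B$ in the unnormalized states $n\tau_{x,a}$.
Replacing $M_{x,a}$ by $M^x_a/n$ changes the distribution of $(x,y,a,b)$ by at most
$\sqrt{2n\alpha}$.

The hypothesis on guessing $y$ involves only $\phi$ and $N$, so it still holds.
Making the same replacement for Bob costs another $\sqrt{2n\alpha}$.
\end{proof}

\subsection{The reduction}

Let $V$ be a free game with $n$ questions per player, let $\gamma\in(0,1/3]$, and
put $K=40n/\gamma^2$. We define a bimatrix game $G(V,\gamma)$. Alice either stays
out, playing $\bot$, or enters with a triple $(x,a,g)$ consisting of a question, an
answer, and a guess at Bob's question. Bob similarly plays $\bot$ or $(y,b,h)$. A
player who stays out gets $0$, and a player who enters alone gets $-1$. If both
enter, then
\begin{align*}
 u_A&=V(x,y,a,b)-1+\gamma+K\,(1_{g=y}-1_{h=x}),\\
 u_B&=V(x,y,a,b)-1+\gamma-K\,(1_{g=y}-1_{h=x}).
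\end{align*}

\begin{lemma}\label{lem:complete}
If $V$ has a perfect quantum strategy, then $G(V,\gamma)$ has an exact equilibrium
with a single message, in which each player enters regardless of what the other
does.
\end{lemma}

\begin{proof}
Alice prepares the state of the perfect strategy and sends Bob his half. Each
player privately chooses a uniform question and an independent uniform guess, and
obtains an answer from the perfect strategy. Both get $\gamma$. Suppose that one
player deviates. The honest player's question and guess are uniform and independent
of the deviator's action, so the term containing $K$ has mean zero. As $V\le1$, the
deviator gets at most $\gamma$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\omega^*(V)\le1-3\gamma$, then in every $\eps$-equilibrium profile of
$G(V,\gamma)$ the probability that anyone enters is at most $5\eps/\gamma$. For
profiles with a product state, the hypothesis $\omega(V)\le1-3\gamma$ suffices.
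\end{lemma}

\begin{proof}
Let $(\psi,M,N)$ be the profile, with payoffs $w_A$ and $w_B$. Let $q$ be the
probability that both enter and $m$ the probability that exactly one does. Let $W$
be the expectation of $V$ given that both enter, with $W=0$ if $q=0$. Staying out
guarantees $0$, so $w_A,w_B\ge-\eps$. The bets cancel in the sum of the payoffs,
giving
\begin{equation}\label{eq:sum}
 -2\eps\le w_A+w_B=2q(W-1+\gamma)-m\le2q-m.
\end{equation}
If $q\le\eps$, this gives $q+m\le5\eps$. We may therefore assume that $q>\eps$.

Put $\bar M=\I-M_\bot$ and $\bar N=\I-N_\bot$, and define the unit vector
\[
 \phi=q^{-1/2}\bigl(\bar M^{1/2}\otimes\bar N^{1/2}\bigr)\psi.
\]
On the support of $\bar M$, the operators
$\bar M^{-1/2}\bigl(\sum_gM_{x,a,g}\bigr)\bar M^{-1/2}$ form a measurement. Define
one for Bob in the same way. On $\phi$, these measurements produce the distribution
of $(x,y,a,b)$ conditioned on both players entering. Let $1/n+\alpha$ be the largest
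probability with which either side of $\phi$ can guess the other's question. By
symmetry, suppose that it is attained on Alice's side.

Alice may deviate as follows. She applies the instrument with Kraus operators
$M_\bot^{1/2}$ and $\bar M^{1/2}$, and stays out on the first result. On the second
she enters with a uniform question, an arbitrary answer, and a guess obtained from
the optimal measurement for $\phi$. Both players still enter with probability $q$,
and she enters alone with probability at most $m$. Given that both enter, her guess
is right with probability $1/n+\alpha$ and Bob's is right with probability $1/n$.
The equilibrium condition gives
\[
 qK\alpha-q-m\le w_A+\eps.
\]
By \eqref{eq:sum} we have $w_A+m\le2q-w_B\le2q+\eps$. Hence
$qK\alpha\le3q+2\eps\le5q$, and so $\sqrt{8n\alpha}\le\gamma$.

Lemma~\ref{lem:round} now gives $W\le\omega^*(V)+\gamma\le1-2\gamma$. If $\psi$ is a
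product state then so is $\phi$, and $\omega(V)$ may replace $\omega^*(V)$.
Substituting into \eqref{eq:sum} yields $2q\gamma+m\le2\eps$, and therefore
$q+m\le\eps/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:re}]
Start with the nonlocal game of Theorem~\ref{thm:mip}, padded so that each player
has $n_0$ questions. Make it free by drawing the questions uniformly and accepting
automatically on pairs that had probability zero. Perfect strategies remain perfect.
If the machine does not halt, every strategy now loses with probability at least
$1/(2n_0^2)$. Let $V$ be the free game in which this game and the magic square game
are played in parallel and both must be won. Put
$\gamma=\min\{1/27,\,1/(6n_0^2)\}$. Then $\omega(V)\le1-3\gamma$ in every case. If the
machine halts then $V$ has a perfect quantum strategy, and otherwise
$\omega^*(V)\le1-3\gamma$.

The payoffs of $G(V,\gamma)$ have absolute value at most $K+1$. The required game
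has the same actions, with
\[
 u_A'=\theta\,\frac{u_A+K+1}{2K+2}+(1-\theta)\,1_{\text{Bob enters}}
\]
and $u_B'$ defined symmetrically. In a profile, neither player can influence whether
the other enters. An $\eps$-equilibrium profile of the new game is therefore a
$(2K+2)\eps/\theta$-equilibrium profile of $G(V,\gamma)$.

The pair $(\bot,\bot)$ is a Nash equilibrium. Every Nash equilibrium is an exact
equilibrium profile with a product state, so Lemma~\ref{lem:sound} proves the first
item. In the equilibrium of Lemma~\ref{lem:complete} the honest player always enters,
so the added term does not affect any deviation. This proves the second item.

If the machine does not halt, Lemmas~\ref{lem:purify} and~\ref{lem:sound} show that
in any $\eps$-equilibrium of any schedule, someone enters with probability at most
$10(K+1)\eps/(\theta\gamma)$. Taking $\eps=0$ and $\eps=\theta^2\gamma/(10(K+1))$
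proves the third item.
\end{proof}

Taking $V$ to be the magic square game alone, with $\gamma=1/27$, gives the example
promised in the introduction. Each player has $3\cdot4\cdot3+1=37$ actions. The only
Nash equilibrium, and hence the only outcome of classical talk, pays each player at
most $\theta$. One message of two qubits supports an exact equilibrium that pays each
at least $1-\theta$.

\section{Discussion of directions for further research}

We close with some questions that our results leave open.

\begin{enumerate}
\item The proof of Lemma~\ref{lem:moves} gives no bound on the number of rounds. For
weak coin flipping with bias $\eps$, this number must be at least
$\exp(\Omega(1/\sqrt\eps))$ \cite{Miller}. Is there a comparable upper bound for
every value distribution that satisfies \eqref{eq:jensen}?

\item The sets $\Alt(G)$ and $\Sim(G)$ can differ. Do they always have the same
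Pareto-optimal payoffs?

\item Our alternating protocols rely on punishments that a player might prefer not to
carry out, whereas the simultaneous protocol uses none. Which outcomes in $\Alt(G)$
survive if threats must be credible?

\item How many actions does a game need before quantum talk can help? Are the
attainable payoffs computable when one player has only two actions?

\item If the players have private information before they speak, their messages can
reveal it as well as create entanglement. What replaces the classical
characterization of Aumann and Hart \cite{AumannHart} in that setting?
\end{enumerate}

\end{document}
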